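\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Squares covering many lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice point counting, rigid motions, optimal orientation.}
\subjclass[2020]{11P21, 52C05 (primary) and 11J13, 11K38 (secondary)}

\begin{abstract}
How many points of $\Z^2$ can be covered by a square of side length $s$ that may be rotated and translated freely? For integer $s$ the answer is $(s+1)^2$; in general, the classical bounds leave a gap of order $s$. We answer the question for all large $s$: an optimal square can be chosen parallel to a lattice vector of length at most $(\log s)^7$, and this gives an exact formula. The excess over the area is always at least $s/(\log s)^7$, it is $\mathcal{O}(s/\sqrt{\log s})$ for some arbitrarily large $s$, and every angle is a limit of optimal angles. For a general convex polygon, the optimal angles have infinitely many limit points if and only if the polygon is centrally symmetric and inscribed in a circle.
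\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
In 1914, Blichfeldt \cite{Bl} showed that a plane region can always be translated so that it covers at least as many lattice points as its area. Niven \& Zuckerman \cite{NZ} later studied the largest and smallest numbers of points that a region can cover when rotations are allowed as well. For convex regions, the possible gain is limited by the perimeter. We write $N(K)$ for the number of lattice points in $K$.

\begin{theorem}[Nosarzewska, \cite{No}]
If $K\subset\R^2$ is a compact convex set with area $|K|>0$ and perimeter $|\partial K|$, then
$$ |K|-\frac{|\partial K|}{2} < N(K)\le |K|+\frac{|\partial K|}{2}+1. $$
\end{theorem}

The \emph{average} size of the error over all positions of a polygon has been studied in detail, see Brandolini, Colzani \& Travaglini \cite{BCT} and Travaglini \& Tupputi \cite{TT}. These averages are of much smaller order than the perimeter and do not identify the best position.

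\subsection{Squares covering points}
Let $M(s)$ be the maximum of $N(S)$ over all closed squares $S$ of side length $s$, and call a square \emph{optimal} if it attains the maximum. Comparing an axis-parallel square with the theorem above gives
$$ (\lfloor s\rfloor+1)^2\le M(s)\le (s+1)^2. $$
This settles the case of integer $s$, a well-known problem of D.~J.~Newman (see \cite{Ho}). For other side lengths the two bounds can differ by about $2s$, and rotating may help (see Figure \ref{fig}). We are not aware of an earlier determination of even the linear term of $M(s)$. In this paper we determine $M(s)$ for all large $s$.

\begin{figure}[h!]
\begin{tikzpicture}[scale=0.55]
\foreach \x in {-3,...,11} \foreach \y in {-3,...,3} \filldraw (\x,\y) circle (0.07cm);
\draw[ultra thick] (-1.414,-1.414) rectangle (1.414,1.414);
\draw[ultra thick] (6,0)--(8,2)--(10,0)--(8,-2)--cycle;
\end{tikzpicture}
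\caption{Two squares of side length $2\sqrt2$, covering 9 and 13 points.}\label{fig}
\end{figure}

\section{Main Results}
\subsection{Optimal squares follow short lattice vectors}
Throughout, $v$ denotes a primitive lattice vector and $\{x\}=x-\lfloor x\rfloor$. For $v=(p,q)$ we put $v^\perp=(-q,p)$ and $L=\lfloor s|v|\rfloor+1$. The best that a square with a side parallel to $v$ can do is
\begin{equation}\label{eq:Mv}
M_v(s)=\max_{a,b\in\Z}\ \#\left\{z\in\Z^2:\ a\le z\cdot v<a+L,\quad b\le z\cdot v^\perp<b+L\right\},
\end{equation}
because a closed interval of length $s|v|$ can contain $L$ integers and no more. We define
$$ \varphi_v(s)=\frac{1-\{s|v|\}}{|v|}=\frac{L}{|v|}-s \qquad\text{and}\qquad \Phi(s)=\max_v\varphi_v(s). $$
The maximum exists since $0<\varphi_v(s)\le 1/|v|$.

\begin{thm}\label{thm:main}
For all sufficiently large $s$,
$$ M(s)=\max_{|v|\le(\log s)^7}M_v(s)=s^2+2s\,\Phi(s)+\mathcal{O}\left((\log s)^7\right). $$
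Moreover, for every optimal square $S$ there is a $v$ with $|v|\le(\log s)^7$ and $\varphi_v(s)=\Phi(s)+\mathcal{O}(s^{-1/3})$ such that $S$ covers the same lattice points as a square of side length $s$ parallel to $v$, and a side of $S$ makes an angle $\mathcal{O}(s^{-2/3})$ with $v$.
\end{thm}

The first identity is exact and easy to evaluate. In \eqref{eq:Mv}, only the residues of $a$ and $b$ modulo $|v|^2$ matter, and the proof of Lemma \ref{lem:box} reduces $L$ modulo $|v|^2$ as well. For large rational $s$, the number $M(s)$ can therefore be computed in time polynomial in the number of digits of $s$.

\subsection{Bad side lengths}
The coefficient $\Phi(s)$ is small when many of the numbers $s|v|$ lie just below integers. This does happen, but only to a limited extent.

\begin{thm}\label{thm:bad}
For all sufficiently large $s$,
$$ \Phi(s)\gtrsim \frac{1}{(\log s)^6(\log\log s)^3}. $$
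On the other hand, there are arbitrarily large $s$ with $\Phi(s)\lesssim(\log s)^{-1/2}$.
\end{thm}

In particular, the second term in Theorem \ref{thm:main} always dominates the error, and $(M(s)-s^2)/s$ has lower limit $0$ and upper limit $2$.

\subsection{Angles that are optimal for arbitrarily large squares}
We measure the angle of a square against the horizontal axis, modulo $\pi/2$.

\begin{thm}\label{thm:angles}
For every angle $\theta$ there are side lengths $s_j\to\infty$ and optimal squares of side length $s_j$ whose angles converge to $\theta$.
\end{thm}

The obvious position is nevertheless the right one more often than not.

\begin{proposition}\label{prop}
The set of $s>0$ with $M(s)=(\lfloor s\rfloor+1)^2$ has lower density greater than $0.58$ and upper density less than $0.59$.
\end{proposition}

\subsection{Other polygons and polytopes}
Let $P\subset\R^d$, $d\ge2$, be a convex polytope of volume $|P|>0$. We put
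$$ M_P(t)=\max_{\rho\in SO(d),\,x\in\R^d}N(t\rho P+x) \qquad\text{and}\qquad E_P(t)=\frac{M_P(t)-|P|t^d}{t^{d-1}}. $$
Averaging over $x$ shows that $E_P(t)\ge0$. The \emph{limit set} of $P$ consists of all limits of rotations $\rho_j$ that attain $M_P(t_j)$ for some sequence $t_j\to\infty$. We call $P$ \emph{paired} if for every facet $F$, with outer unit normal $\nu_F$, there is a $w_F>0$ such that $F-w_F\nu_F$ is also a facet.

\begin{thm}\label{thm:poly}
We have $\liminf_{t\to\infty}E_P(t)=0$ if and only if $P$ is paired. If $d=2$, this is also equivalent to each of the following statements:
\begin{enumerate}
\item $P$ is centrally symmetric and inscribed in a circle;
\item the limit set of $P$ is infinite.
\end{enumerate}
\end{thm}

For example, the limit set of a regular polygon is infinite exactly when the number of sides is even.

\subsection{Related work}
The polygons in (1) already appear in the work of Travaglini \& Tupputi \cite{TT}: they are the convex polygons whose mean square discrepancy is of smaller order than usual along a sequence of dilations. Parnovski \& Sobolev \cite{PS} used simultaneous approximation of the lengths of lattice vectors to find such dilations for balls, and the second half of Theorem \ref{thm:bad} rests on the same idea. Limits to this kind of approximation are proved in \cite{PS} and by Konyagin, Skriganov \& Sobolev \cite{KSS}. The first half of Theorem \ref{thm:bad} is a statement of that type, with finite differences replaced by a polynomial having small coefficients.

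Marshall \& Steinerberger \cite{MS} studied right triangles of given area with legs on the coordinate axes. In the proofs of Theorems \ref{thm:angles} and \ref{thm:poly} we use their method of singling out a rational slope by combining the theorems of Besicovitch and Kronecker. Lemma \ref{lem:tilt} is a counterpart, for squares, of their estimate for slopes close to a rational one.

\subsection{Open problems}
\begin{enumerate}
\item The exponents in Theorem \ref{thm:bad} do not match. Is $\Phi(s)\ge(\log s)^{-1/2-o(1)}$?
\item We have not computed the threshold in Theorem \ref{thm:main}. What happens for small $s$?
\item Is there an exact formula of the same kind for cubes in $\R^d$?
\end{enumerate}

\subsection{Organization and Notation}
We write $f\lesssim g$ or $f=\mathcal{O}(g)$ if $|f|\le Cg$, where $C$ is absolute except in \S\ref{sec:poly}. We use $\|x\|$ for the distance from $x$ to $\Z$, and $e(x)=e^{2\pi ix}$. A \emph{box} is a product $I\times J$ of two finite sets of consecutive integers. After collecting some tools in \S\ref{sec:tools}, we prove Theorem \ref{thm:bad} in \S\ref{sec:bad} and use it to prove Theorem \ref{thm:main} in \S\ref{sec:main}. Proposition \ref{prop} and Theorem \ref{thm:angles} follow in \S\ref{sec:angles}. The proof of Theorem \ref{thm:poly} in \S\ref{sec:poly} does not use the other theorems of this section.

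\section{Some Useful Tools}\label{sec:tools}
\subsection{Rational directions}
Fix $v$ and let $n=|v|^2$. The map $T_vz=(z\cdot v,\,z\cdot v^\perp)$ is a similarity with ratio $|v|$, and $\Lambda_v=T_v\Z^2$ is a sublattice of $\Z^2$. Since $v$ is primitive, the equation $z\cdot v=u$ is solvable for every integer $u$, and its solutions form a coset of $\Z v^\perp$. The same holds with $v$ and $v^\perp$ exchanged. Hence
\begin{equation}\label{eq:one}
\text{any $n$ consecutive points in a row or column of $\Z^2$ include exactly one point of $\Lambda_v$.}
\end{equation}

\begin{lemma}\label{lem:box}
A box $I\times J$ contains $|I||J|/n+\mathcal{O}(|v|)$ points of $\Lambda_v$. Consequently,
$$ M_v(s)=s^2+2s\,\varphi_v(s)+\mathcal{O}(|v|). $$
\end{lemma}

\begin{proof}
By \eqref{eq:one}, deleting the last $n$ rows or the last $n$ columns does not change the error. We may thus assume $0<|I|,|J|<n$. Consider the union of the closed unit squares centered at the points of the box. Its preimage under $T_v$ is a rectangle with area $|I||J|/n$ and perimeter less than $4|v|$, so Nosarzewska's theorem gives the first claim. The second follows from \eqref{eq:Mv} and $L^2/n=(s+\varphi_v(s))^2$.
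\end{proof}

\subsection{Every direction is nearly rational}
\begin{lemma}\label{lem:mink}
Let $S$ be a square of side length $s\ge1$. There is a $v$ that makes an angle $\delta\in[0,\pi/2]$ with a side of $S$, where
\begin{equation}\label{eq:near}
|v|\le 2s^{2/3}\qquad\text{and}\qquad |v|\sin\delta\le s^{-2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be a unit vector along a side. The closed rectangle $|z\cdot\omega|\le s^{2/3}$, $|z\cdot\omega^\perp|\le s^{-2/3}$ has area 4. By Minkowski's theorem it contains a nonzero lattice vector, and hence a primitive one.
\end{proof}

\subsection{Independent radicals}
We use two classical results.

\begin{theorem}[Besicovitch, \cite{Be}]
The square roots of the squarefree positive integers are linearly independent over $\mathbb{Q}$.
\end{theorem}

\begin{theorem}[Kronecker--Weyl, see \cite{KN}]
If $\omega_1,\dots,\omega_m\in\R$ are linearly independent over $\mathbb{Q}$, then the curve $(s\omega_1,\dots,s\omega_m)$, $s>0$, is uniformly distributed modulo $\Z^m$.
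\end{theorem}

\section{Proof of Theorem \ref{thm:bad}}\label{sec:bad}
\subsection{Some short vector always does well}
Let $f(j)=\sqrt{j^2+1}$ be the length of the primitive vector $(j,1)$, so that
\begin{equation}\label{eq:f}
\|sf(j)\|\le f(j)\,\Phi(s).
\end{equation}
The idea is to find a short integer combination of the numbers $f(j)$ whose size is comparable to $1/s$. Its product with $s$ is far from the integers, and so the numbers $sf(j)$ cannot all be close to them.

\begin{proof}[Proof of the lower bound]
Let $D=\lceil\log s\rceil$ and $\ell=\lceil5D^2\log D\rceil$. We start with a standard pigeonhole argument (see Bloch \& P\'olya \cite{BP}). As $X$ runs through the subsets of $\{0,\dots,\ell-1\}$, the vector $(\sum_{j\in X}j^i)_{0\le i<D}$ takes at most $(\ell+1)^{D(D+1)/2}$ values. This is less than $2^\ell$ for large $s$, so two subsets give the same vector. Subtracting their generating polynomials and dividing by a power of $z$, we obtain
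$$ C(z)=\sum_{0\le j<\ell}c_jz^j,\qquad c_j\in\{-1,0,1\},\qquad c_0\ne0, $$
with a zero of order at least $D$ at $z=1$. Taylor's theorem and the geometric series give
\begin{equation}\label{eq:C}
|C(e^{-u})|\le\frac{\ell(\ell u)^D}{D!}\quad(u\ge0) \qquad\text{and}\qquad \frac13\le|C(e^{-u})|\le2\quad(u\ge1).
\end{equation}

Let $\kappa(u)=J_1(u)/u$, where $J_1$ is the Bessel function. We recall from \cite{Wa} that $|\kappa|\le1/2$, that $\kappa$ is bounded below by a positive constant on $(0,3]$, and that
$$ f(j)-j=\int_0^\infty e^{-ju}\kappa(u)\,du\qquad(j>0). $$
Since $C(1)=0$, we have, for every integer $h\ge1$,
$$ Y(h):=\sum_{i,j}c_ic_jf(h+i+j)=\int_0^\infty C(e^{-u})^2e^{-hu}\kappa(u)\,du. $$
Let $Z(h)$ be the same integral taken over $(0,3]$, where the integrand is nonnegative. By \eqref{eq:C}, the interval $[1,2]$ shows that $Z(h)\gtrsim e^{-2h}$, while $|Y(h)-Z(h)|\le2e^{-3h}$. Hence there is an absolute integer $h_0\ge1$ such that
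$$ \frac{Z(h)}2\le Y(h)\le2Z(h)\qquad\text{and}\qquad Z(h+1)\ge e^{-3}Z(h)\qquad(h\ge h_0). $$
For large $s$ we have $sZ(h_0)>1/4$. On the other hand, \eqref{eq:C} gives
$$ Z(h)\le\frac{\ell^{2D+2}(2D)!}{(D!)^2\,h^{2D+1}}\le\frac{\ell^2}{h}\left(\frac{2\ell}{h}\right)^{2D}, $$
so that $sZ(6\ell)\le s\ell\,9^{-D}<1/4$.

Let $h\in(h_0,6\ell]$ be the first integer with $sZ(h)\le1/4$. Then $sZ(h)\ge e^{-3}/4$, and therefore $e^{-3}/8\le sY(h)\le1/2$. Using \eqref{eq:f}, we conclude that
$$ \frac{e^{-3}}8\le\|sY(h)\|\le\ell^2\max_{1\le j\le8\ell}\|sf(j)\|\le9\ell^3\,\Phi(s), $$
which is the desired bound.
\end{proof}

\subsection{All vectors can do poorly at once}
\begin{proof}[Proof of the upper bound]
Let $H$ be a large integer. For each $1\le n\le H^2$, divide $\R/\Z$ into $\lceil H/\sqrt n\rceil$ equal arcs. This divides $(\R/\Z)^{H^2}$ into at most
$$ \prod_{n\le H^2}\frac{2H}{\sqrt n}\le(2\sqrt e)^{H^2}\le4^{H^2} $$
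cells. Two of the points $(jH\sqrt n)_{n\le H^2}$ with $0\le j\le4^{H^2}$ lie in the same cell. Subtracting them gives a $t\in[H,4^{H^2}H]$ with $\|t\sqrt n\|\le\sqrt n/H$ for all $n\le H^2$.

Put $s=t-2/H$. If $|v|\le H$, then the integer nearest to $t|v|$ exceeds $s|v|$ by a positive amount of at most $3|v|/H$, so $\varphi_v(s)\le3/H$. If $|v|>H$, then $\varphi_v(s)<1/H$. Since $\log s\lesssim H^2$, we obtain $\Phi(s)\lesssim(\log s)^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\subsection{Tilting a square does not help}
Suppose a square parallel to $v$ is tilted slightly. It cannot reach a new lattice line on one side before it has lost a substantial part of a line on the opposite side. Tilting therefore either gains nothing at all or costs a fixed fraction of the excess.

\begin{lemma}\label{lem:tilt}
Let $s$ be large, and let $S$, $v$ and $\delta$ satisfy \eqref{eq:near}. Then
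\begin{equation}\label{eq:tilt1}
N(S)\le s^2+2s\,\varphi_v(s)+\mathcal{O}(s^{2/3}).
\end{equation}
If $\varphi_v(s)\ge s^{-1/4}$ and $T_v(S\cap\Z^2)$ is not contained in an $L\times L$ box, then
\begin{equation}\label{eq:tilt2}
N(S)\le s^2+\frac{17}{9}\,s\,\varphi_v(s)+\mathcal{O}(s^{2/3}).
\end{equation}
\end{lemma}

\begin{proof}
If $\delta=0$, then the first claim follows from Lemma \ref{lem:box} and the second is vacuous. Assume $\delta>0$ and put
$$ n=|v|^2,\qquad y=s|v|,\qquad g=L-y=|v|\varphi_v(s)\in(0,1],\qquad\sigma=\tan\delta. $$
By \eqref{eq:near}, we have $\sigma\lesssim s^{-2/3}$, $y\sigma\lesssim s^{1/3}$ and $y\sigma^2\lesssim s^{-1/3}$.

\smallskip
\emph{Separating the two pairs of sides.} We have to count the points of $\Lambda_v$ in $T_vS=A\cap B$, where $A$ is a nearly vertical and $B$ a nearly horizontal closed strip of width $y$. Let $A_0$ and $B_0$ be the vertical and horizontal closed strips of width $y$ that are symmetric about the center of $T_vS$. The indicator functions satisfy
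\begin{equation}\label{eq:split}
\chi_A\chi_B=\chi_A\chi_{B_0}+\chi_{A_0}\chi_B-\chi_{A_0}\chi_{B_0}+(\chi_A-\chi_{A_0})(\chi_B-\chi_{B_0}).
\end{equation}
A point where the last term is nonzero lies within $\mathcal{O}(y)$ of the center, and hence within $\mathcal{O}(y\sigma)$ of a corner of $A_0\cap B_0$. That term therefore contributes $\mathcal{O}(s^{2/3})$. Write $A_0\cap B_0\cap\Z^2=I\times J$, so that $|I|,|J|\le L$. By Lemma \ref{lem:box}, this box contains $|I||J|/n+\mathcal{O}(s^{2/3})$ points of $\Lambda_v$.

\smallskip
\emph{Counting in one strip.} The set $A\cap B_0\cap\Z^2$ consists of a box $I'\times J$ and of $\mathcal{O}(1+y\sigma)$ incomplete columns, each made up of consecutive points. Applying Lemma \ref{lem:box} to the box and \eqref{eq:one} to the incomplete columns gives
$$ \#(A\cap B_0\cap\Lambda_v)=\frac1n\,\#(A\cap B_0\cap\Z^2)+\mathcal{O}(s^{2/3}). $$
The row at height $w$ meets $A$ in an interval $[a_w,a_w+y']$. Here $y'=y/\cos\delta\le y+y\sigma^2$, and the numbers $a_w$ form an arithmetic progression with difference $\pm\sigma$.

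The integer points $(u,w)$ with $w\in J$ and $a_w+y<u\le a_w+y'$ lie in $\mathcal{O}(1+y\sigma)$ columns, with at most $1+(y'-y)/\sigma\le1+y\sigma$ in each. There are thus $\mathcal{O}(s^{2/3})$ of them. The remaining interval $[a_w,a_w+y]$ contains $L-1$ integers if $0<\{a_w\}<g$, and $L$ integers otherwise. In the first case we call the row \emph{short}. If $b$ is the number of short rows in $J$, then
$$ \#(A\cap B_0\cap\Lambda_v)=\frac{L|J|-b}{n}+\mathcal{O}(s^{2/3}). $$
The same argument applies to $A_0\cap B$, with $b'\ge0$ short columns. Now
$$ L|J|+L|I|-|I||J|=L^2-(L-|I|)(L-|J|)\le L^2, $$
so \eqref{eq:split} yields
\begin{equation}\label{eq:b}
N(S)\le(s+\varphi_v(s))^2-\frac{b+b'}n+\mathcal{O}(s^{2/3}).
\end{equation}
This proves \eqref{eq:tilt1}.

\smallskip
\emph{Reaching a new line creates short rows.} Under the additional hypotheses we may assume, by symmetry, that $T_vS$ contains integer points $(u_1,w_1)$ and $(u_2,w_2)$ with $u_2\ge u_1+L$. Since $g\ge s^{-1/4}$ and $y'-y\lesssim s^{-1/3}$,
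$$ a_{w_1}\le u_1\qquad\text{and}\qquad a_{w_2}\ge u_1+L-y'\ge u_1+g/2. $$
Let $W$ be the set of integers $w$ for which the horizontal line at height $w$ meets $T_vS$. Then $|W|\ge y-1$ and $|W\setminus J|\lesssim1+y\sigma$.

The numbers $a_w$, $w\in W$, span an interval of length $\lambda=(|W|-1)\sigma$ that contains $[u_1,u_1+g/2]$. This interval therefore contains at least $\max(1,\lambda-2)\ge\lambda/3$ of the intervals $(k,k+g/2)$ with $k\in\Z$. Each of these contains at least $g/(2\sigma)-1\ge g/(3\sigma)$ of the numbers $a_w$, and the corresponding rows are short. Hence
$$ b\ge\frac{(|W|-1)g}{9}-|W\setminus J|\ge\frac{yg}9-\mathcal{O}(s^{1/3}). $$
Since $yg/n=s\varphi_v(s)$, inserting this into \eqref{eq:b} proves \eqref{eq:tilt2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
By Theorem \ref{thm:bad}, we have $\Phi(s)\ge2(\log s)^{-7}$ for large $s$. A vector that attains $\Phi(s)$ has length at most $1/\Phi(s)$, so Lemma \ref{lem:box} gives
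\begin{equation}\label{eq:lower}
M(s)\ge s^2+2s\,\Phi(s)-\mathcal{O}\left((\log s)^7\right).
\end{equation}
Let $S$ be optimal and choose $v$ by Lemma \ref{lem:mink}; the angle $\delta$ is then $\mathcal{O}(s^{-2/3})$. Comparing \eqref{eq:tilt1} with \eqref{eq:lower} shows that
$$ \varphi_v(s)\ge\Phi(s)-\mathcal{O}(s^{-1/3})\ge(\log s)^{-7}, $$
and in particular $|v|\le(\log s)^7$.

The bound \eqref{eq:tilt2} would contradict \eqref{eq:lower}, so $T_v(S\cap\Z^2)$ lies in an $L\times L$ box. The lattice points of $S$ are thus covered by a square of side length $s$ parallel to $v$, which covers no further points because $S$ is optimal. We conclude that $M(s)=M_v(s)$, and Lemma \ref{lem:box} provides the upper bound that matches \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:angles}: every angle is a limit of optimal angles}\label{sec:angles}
\subsection{Warming up}
By Theorem \ref{thm:main}, it remains to compare the numbers $\varphi_v(s)$. We first do so for the axis-parallel position.

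\begin{proof}[Proof of Proposition \ref{prop}]
The values of $|v|^2$ up to 17 are $n=1,2,5,10,13,17$. They are squarefree, so the numbers $U_n=1-\{s\sqrt n\}$ are jointly uniformly distributed in $[0,1]^6$. Define
$$ G(x)=\prod_{n\in\{2,5,10,13,17\}}\min(1,x\sqrt n). $$
Fix $\eta>0$. Suppose that $s$ is large and that $U_1-\eta$ exceeds both $1/\sqrt{17}$ and $U_n/\sqrt n$ for $n=2,5,10,13$. Then the vector in Theorem \ref{thm:main} has length 1, and $M(s)=(\lfloor s\rfloor+1)^2$. Conversely, if this equality holds and $s$ is large, then Theorem \ref{thm:main} gives $U_1+\eta\ge U_n/\sqrt n$ for all six values of $n$. Letting $\eta\to0$, we see that the lower and upper densities lie between
$$ \int_{1/\sqrt{17}}^1G(x)\,dx\approx0.582\qquad\text{and}\qquad\int_0^1G(x)\,dx\approx0.587, $$
which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:angles}}
\begin{proof}
Let $p\equiv1\pmod4$ be prime. By the theorems of Besicovitch and Kronecker--Weyl, there are arbitrarily large $s$ such that
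$$ \{s\sqrt p\}<\frac14\qquad\text{and}\qquad1-\{s\sqrt m\}<\frac1{2\sqrt p}\quad\text{for all squarefree $m<4p$ with $m\ne p$}. $$
For such $s$, the vectors with $|v|^2=p$ satisfy $\varphi_v(s)>3/(4\sqrt p)$. We claim that all others satisfy $\varphi_v(s)\le1/(2\sqrt p)$. This is clear if $|v|^2\ge4p$. Otherwise $|v|^2=k^2m$ with $m$ squarefree and $m\ne p$. The integer $k(\lfloor s\sqrt m\rfloor+1)$ exceeds $s|v|$, so $\varphi_v(s)\le(1-\{s\sqrt m\})/\sqrt m$, and the claim follows.

By Theorem \ref{thm:main}, an optimal square is then within an angle $\mathcal{O}(s^{-2/3})$ of a vector of length $\sqrt p$. These vectors form a single orbit under the eight linear isometries of $\Z^2$, and those isometries preserve optimality. The direction of every vector of length $\sqrt p$ is therefore a limit of optimal angles. By Hecke's theorem on the equidistribution of the arguments of Gaussian primes \cite{He}, these directions are dense as $p$ varies. A diagonal argument completes the proof.
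\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}
Let $\widehat\chi_P(\xi)=\int_Pe(-\xi\cdot y)\,dy$, and write $|F|$ for the $(d-1)$-dimensional measure of a facet. For $\xi\ne0$, the divergence theorem gives
\begin{equation}\label{eq:div}
\widehat\chi_P(\xi)=-\sum_F\frac{\xi\cdot\nu_F}{2\pi i|\xi|^2}\int_Fe(-\xi\cdot y)\,dy.
\end{equation}
By the Riemann--Lebesgue lemma, the integral over $F$ tends to zero when the component of $\xi$ parallel to $F$ tends to infinity.

\subsection{A lower bound from one Fourier coefficient}
Fix a facet $F$ and let $G$ be its orthogonal projection onto $\nu_F^\perp$. If there is another facet parallel to $F$, let $G'$ be its projection and $w$ the distance between the two hyperplanes. Otherwise let $G'=\emptyset$ and $w=0$.

\begin{lemma}\label{lem:low}
For fixed $k\in\Z^d\setminus\{0\}$ and $\eta\in\nu_F^\perp$,
$$ E_P(t)\ge\frac{|\widehat\chi_G(\eta)-e(tw|k|)\,\widehat\chi_{G'}(\eta)|}{2\pi|k|}-o(1),\qquad\text{as }t\to\infty. $$
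\end{lemma}

\begin{proof}
The periodic function $x\mapsto M_P(t)-N(t\rho P+x)$ is nonnegative. Its mean $t^{d-1}E_P(t)$ is therefore at least the modulus $t^d|\widehat\chi_P(t\rho^{-1}k)|$ of its $k$-th Fourier coefficient. Put $R=t|k|$ and choose $\rho$ so that
$$ t\rho^{-1}k=\sqrt{R^2-|\eta|^2}\;\nu_F+\eta. $$
In \eqref{eq:div}, the facets that are not parallel to $F$ contribute $o(1/R)$. Since $\sqrt{R^2-|\eta|^2}=R+o(1)$, the remaining facets give the stated expression.
\end{proof}

\subsection{Only facets with rational normals contribute}
Given a rotation $\rho$, we call a facet $F$ \emph{rational} if some positive multiple of $\rho\nu_F$ lies in $\Z^d$. We denote the shortest such multiple by $v_F$.

\begin{lemma}\label{lem:up}
Let $t_j\to\infty$, $\rho_j\to\rho$ and $x_j\in\R^d$. Then
$$ \limsup_{j\to\infty}\frac{N(t_j\rho_jP+x_j)-|P|t_j^d}{t_j^{d-1}}\le\sum_{F\text{ rational}}\frac{\gamma_F|F|}{2|v_F|}. $$
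Here $\gamma_F=1-\theta_F$ if $P$ is paired and $\{t_jw_F|v_F|\}$ converges to a limit $\theta_F<1$, and $\gamma_F=1$ otherwise.
\end{lemma}

\begin{proof}
We pass to a subsequence that realizes the upper limit. After a translation, $P$ contains a ball of some radius $r$ about the origin. Fix a small $\varepsilon>0$, and let $K$ be a smooth radial probability density supported in the ball of radius $\varepsilon r$. Put $T_j=t_j+\varepsilon$ and $P_j=T_j\rho_jP+x_j$, with facets $F_j$. Then $\chi_{P_j}*K$ is nonnegative and equals 1 on $t_j\rho_jP+x_j$, so Poisson summation gives
$$ N(t_j\rho_jP+x_j)\le|P|T_j^d+\sum_{k\ne0}\widehat K(k)\,\widehat\chi_{P_j}(k). $$

We insert \eqref{eq:div}. Every integral over $F_j$ is $\mathcal{O}(t_j^{d-1})$, and for fixed $k$ it is $o(t_j^{d-1})$ unless $k$ is parallel to $\rho\nu_F$. Since $\widehat K$ is summable over $\Z^d$, dominated convergence allows us to keep only the rational facets and the multiples $k$ of $v=v_F$, at a cost of $o(t_j^{d-1})$. Writing $\nu=\rho_j\nu_F$, the terms that belong to $F$ add up to
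$$ \frac{v\cdot\nu}{|v|^2}\int_{F_j}\Psi(v\cdot y)\,dy,\qquad\text{where}\quad\Psi(a)=\sum_{m\ne0}\widehat K(mv)\frac{e(ma)}{2\pi im}=\int\left(\frac12-\{a-v\cdot z\}\right)K(z)\,dz. $$
The function $\Psi$ is odd and $|\Psi|\le1/2$, so $F$ contributes at most $T_j^{d-1}|F|/(2|v|)$.

Now suppose that $P$ is paired and $\{t_jw_F|v|\}\to\theta_F<1$. With $\lambda_j=T_jw_F\,v\cdot\nu$, the facet $F$ and its opposite together contribute
$$ \frac{v\cdot\nu}{|v|^2}\int_{F_j}\big(\Psi(v\cdot y)-\Psi(v\cdot y-\lambda_j)\big)\,dy\le\frac{T_j^{d-1}|F|}{|v|}\,(1-\{\lambda_j\}), $$
because $\{a-\lambda\}-\{a\}\le1-\{\lambda\}$ for all real $a$ and $\lambda$.

Let $\delta_j$ be the angle between $v$ and $\nu$. Along a subsequence, $t_j\delta_j$ either tends to infinity or is bounded. In the first case, the Riemann--Lebesgue lemma shows that the two facets contribute $o(t_j^{d-1})$. In the second case, $\lambda_j=T_jw_F|v|+o(1)$. For small $\varepsilon$ we then have $\{\lambda_j\}\to\theta_F+\varepsilon w_F|v|$, so that $1-\{\lambda_j\}\le1-\theta_F$ for large $j$. Summing over the facets gives the asserted bound with an additional term $d\varepsilon|P|$, and we let $\varepsilon\to0$.
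\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}
\begin{proof}
Suppose first that $P$ is not paired, and choose a facet with $G\ne G'$. Take a sequence $t_j\to\infty$ that realizes the lower limit of $E_P$ and along which $e(t_jw)$ converges to some $\zeta$. The function $\chi_G-\zeta\chi_{G'}$ is nonzero on a set of positive measure, so its Fourier transform is nonzero at some $\eta$. Lemma \ref{lem:low} with $|k|=1$ gives
$$ c:=\liminf_{t\to\infty}E_P(t)>0. $$
By Lemma \ref{lem:up}, every rotation in the limit set has a rational facet with $|v_F|\le|\partial P|/(2c)$. If $d=2$, only finitely many rotations have this property.

Now suppose that $P$ is paired. Fix a facet $F_0$ and an integer $H\ge1$, and let $\Omega$ be the finite set of the numbers $w_F\sqrt n$ with $F$ a facet and $1\le n\le H^2$. By Besicovitch's theorem, there is a prime $p\equiv1\pmod4$ such that $w_{F_0}\sqrt p$ is not in the rational span of $\Omega$. We apply the Kronecker--Weyl theorem to $w_{F_0}\sqrt p$ together with a basis of the additive group generated by $\Omega$. This gives $\tau_j\to\infty$ such that, modulo 1,
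$$ \tau_j\,\omega\to0\quad\text{for all }\omega\in\Omega\qquad\text{and}\qquad\tau_j\,w_{F_0}\sqrt p\to\frac12. $$
Let $t_j=\tau_j-\beta$ with a small fixed $\beta>0$, so that $\{t_j\omega\}\to1-\beta\omega$ for $\omega\in\Omega$. Choose rotations $\rho_j$ that attain $M_P(t_j)$, and pass to a subsequence along which they converge to some $\rho$. Lemma \ref{lem:up} gives
\begin{equation}\label{eq:last}
\limsup_{j\to\infty}E_P(t_j)\le\frac\beta2\sum_Fw_F|F|+\sum_{\substack{F\text{ rational}\\|v_F|>H}}\frac{|F|}{2|v_F|}.
\end{equation}
Since $H$ can be taken large and then $\beta$ small, the lower limit of $E_P$ is zero.

If $d=2$, we also apply Lemma \ref{lem:low} to $F_0$, with $\eta=0$ and $|k|^2=p$. It shows that
$$ \liminf_{j\to\infty}E_P(t_j)\ge\frac{|F_0|}{\pi\sqrt p}\,\left|\cos(\pi\beta w_{F_0}\sqrt p)\right|. $$
For small $\beta$ this exceeds the first term on the right of \eqref{eq:last}, so the second sum there is not empty. Thus, for every $H$, the limit set contains a rotation that has a rational side with $|v_F|>H$. As $P$ has finitely many sides, the limit set is infinite.

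It remains to identify the paired polygons. If a polygon is paired, then its sides come in parallel pairs of equal length, so it is centrally symmetric. Each pair spans a rectangle around the center of symmetry. Adjacent vertices are therefore equally far from that center, and all vertices lie on a circle. Conversely, if a centrally symmetric polygon is inscribed in a circle, then any two opposite sides span an inscribed parallelogram. Such a parallelogram is a rectangle, so the polygon is paired.
\end{proof}

\end{document}
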